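\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title[Non-uniqueness for hypo-viscous compressible flow]{A short proof of non-uniqueness for the hypo-viscous compressible Navier--Stokes equations}
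\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Li, Qu, Zeng and Zhang on the non-uniqueness of weak solutions to the compressible Navier--Stokes equations with hypo-viscosity $(-\Delta)^\alpha$, for all $\alpha\in(0,1)$ and all dimensions $d\geq2$. We also prove their approximation theorem, including the fractional regularity in time. The iteration solves the linear conservation laws exactly. It integrates the Reynolds stress over short time intervals and cancels these integrals by pulses of plane waves with explicit potentials. No commutator, stationary phase, decorrelation or Calder\'on--Zygmund estimate is needed. The same argument gives infinitely many solutions from every smooth initial datum with positive density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{Sec-Intro}

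\subsection{Background}
This paper concerns isentropic compressible flow on $\T^d=(\R/2\pi\Z)^d$, $d\geq2$, with a shear viscosity of fractional order. On a finite time interval $[0,T]$, the density $\rho>0$ and the momentum $m$ satisfy
\begin{equation}\label{CNS}
\begin{cases}
\p_t\rho+\dv m=0,\\
\p_tm+\mu(-\Delta)^\alpha(\rho^{-1}m)-(\mu+\nu)\nabla\dv(\rho^{-1}m)+\dv(\rho^{-1}m\otimes m)+\nabla P(\rho)=0.
\end{cases}
\end{equation}
Here $\alpha\in(0,1)$, and $(-\Delta)^\alpha$ is the Fourier multiplier $|n|^{2\alpha}$, $n\in\Z^d$. The physical range of the coefficients is $\mu>0$, $\nu+\frac2d\mu\geq0$. We allow any $\mu,\nu\in\R$ and any pressure law $P\in C^1(0,\infty)$.

For the classical viscosity $\alpha=1$, global weak solutions of finite energy go back to Lions \cite{L98} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP01}. The study of non-uniqueness by convex integration began with the works of De Lellis--Sz\'ekelyhidi \cite{DS09,DS10} on the Euler equations. Buckmaster--Vicol \cite{BV19} reached the incompressible Navier--Stokes equations by means of spatial intermittency. Cheskidov--Luo \cite{CL21,CL22} introduced temporal intermittency and obtained non-uniqueness in $L^p_tL^\infty_x$ for all $p<2$.

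In a compressible fluid the pressure is a function of the density, so it cannot absorb errors of gradient form. Li--Qu--Zeng--Zhang \cite{LQZZ} overcame this difficulty and proved the non-uniqueness of weak solutions to \eqref{CNS}. Related results have since been obtained for compressible MHD \cite{LQ26}, for Oldroyd-type models \cite{LQZZ26}, and for singular solutions in one dimension \cite{LQZ26}. For $\alpha=1$ and $d\geq3$, Huang--Zhou \cite{HZ26} recently constructed infinitely many solutions starting from rest, with $m\in L^2_{t,x}\cap L^p_tC^s_x$ for $s<2/p-1$. They concentrate shear waves in a third spatial direction. Their theorem covers neither $d=2$ nor the $H^\beta_tC_x$ regularity obtained in \cite{LQZZ}.

Our purpose is to give an elementary proof of Theorems 1.2 and 1.3 of \cite{LQZZ}.

\subsection{Main results}
We use the notion of solution of \cite{LQZZ}, restricted to densities away from vacuum.

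\begin{definition}[Weak solutions]\label{Def-Weak}
A pair $(\rho,m)\in L^\infty_{t,x}\times L^2_{t,x}$ with $\operatorname{ess\,inf}\rho>0$ is a weak solution to \eqref{CNS} with initial datum $(\rho_0,m_0)$ if, for all smooth scalar $\varphi$ and vector-valued $\psi$ with compact support in $[0,T)\times\T^d$,
\begin{align*}
-\int\rho_0\,\varphi(0)\,dx&=\iint\rho\,\p_t\varphi+m\cdot\nabla\varphi\,dx\,dt,\\
-\int m_0\cdot\psi(0)\,dx&=\iint m\cdot\p_t\psi-\frac m\rho\cdot\big(\mu(-\Delta)^\alpha\psi-(\mu+\nu)\nabla\dv\psi\big)+\frac{m\otimes m}{\rho}:\nabla\psi+P(\rho)\dv\psi\,dx\,dt.
\end{align*}
\end{definition}

Throughout the paper we fix an arbitrary $\gamma\in[\alpha,1)$ and consider the exponents
\begin{equation}\label{ps}
1\leq p<2,\qquad 0\leq s\leq\gamma\Big(\frac2p-1\Big).
\end{equation}

\begin{theorem}[Non-uniqueness]\label{Thm-Nonuniq}
For every smooth $(\rho_0,m_0)$ with $\rho_0>0$, the system \eqref{CNS} has infinitely many weak solutions with this initial datum such that $\rho\in C^1_tC^4_x$ and $m\in L^2_tC_x\cap L^p_tC^s_x$ for all $(p,s)$ satisfying \eqref{ps}.
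\end{theorem}

We deduce it from the following approximation theorem.

\begin{theorem}[Approximation]\label{Thm-Approx}
There is $\beta\in(0,1)$, depending only on $\gamma$, with the following property. Let $(\wt\rho,\wt m)$ be smooth on $[0,T]\times\T^d$, with $\wt\rho>0$ and
\begin{equation}\label{hyp}
\p_t\wt\rho+\dv\wt m=0,\qquad \frac{d}{dt}\int_{\T^d}\wt m\,dx=0.
\end{equation}
Then, for every $\ve_*>0$ and every $(p,s)$ satisfying \eqref{ps}, there is a pair $(\rho,m)$ such that:
\begin{enumerate}
\item[(i)] Weak solution: $(\rho,m)$ solves \eqref{CNS} with initial datum $(\wt\rho(0),\wt m(0))$.
\item[(ii)] Regularity: $\rho\in C^1_tC^4_x$ and $m\in H^\beta_tC_x\cap L^1_tC^\gamma_x\cap L^p_tC^s_x\cap C_tH^{-1}_x$.
\item[(iii)] Mass: $\int\rho(t)\,dx=\int\wt\rho(t)\,dx$ for all $t\in[0,T]$.
\item[(iv)] Closeness:
\[
\|\rho-\wt\rho\|_{C^1_tC^4_x}+\|m-\wt m\|_{L^1_tC^\gamma_x}+\|m-\wt m\|_{L^p_tC^s_x}+\|m-\wt m\|_{C_tH^{-1}_x}\leq\ve_*.
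\]
\item[(v)] Temporal support: if $(\nabla\wt\rho,\wt m)$ vanishes on $[0,\wt T]$ for some $\wt T>\ve_*$, then
\[
\supp_t(\nabla\rho,m)\subseteq[\wt T-\ve_*,T].
\]
\end{enumerate}
\end{theorem}

\head{Comments on main results}

\smallskip
$(i)$ {\bf Relation to \cite{LQZZ}.} The exponents there satisfy $\alpha+s-2\alpha/p<0$, so they are covered by \eqref{ps} with $\gamma=\alpha$. Taking $\gamma$ near $1$ gives every $s<2/p-1$. The prescribed initial datum, the smoother density and the weaker assumption on $P$ come at no extra cost. The choice $\mu=\nu=0$ gives the corollary in \cite{LQZZ} for the compressible Euler equations. We do not discuss the further results of that paper on incompressible flow and on vanishing viscosity.

\smallskip
$(ii)$ {\bf The total momentum.} The second condition in \eqref{hyp} is not written in \cite[Theorem 1.3]{LQZZ}, but that statement needs it. Test functions $\psi$ independent of $x$ show that $\int m\,dx$ is constant in time for every weak solution. If (iv) holds for every $\ve_*$, then $\int\wt m\,dx$ must be constant too. For instance, $(\wt\rho,\wt m)=(1,te_1)$ cannot be approximated. The condition is used tacitly in \cite{LQZZ} when the divergence is inverted on $\p_t\wt m$. Thus Theorem \ref{Thm-Approx} covers every pair for which the conclusion can hold.

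\subsection{Distinctions between the present and earlier schemes}
The mechanism of non-uniqueness is that of \cite{LQZZ}, which builds on \cite{CL21,CL22}. From \cite{LQZZ} we take the $L^1_tC_x$ norm for the stress, its shift by a matrix independent of $x$, the disjoint time pulses for different directions, and a temporal corrector whose divergence is compensated by the density. The simplification comes from three changes.

\smallskip
$(i)$ {\bf The pressure and density.} We mollify only the stress, and only in space, and we keep the difference as an error, as is done for example in \cite{DS14}. The equation is never mollified, so there is no commutator stress. The densities stay in a fixed ball of $C^1_tC^4_x$. As a result, the short Lemma \ref{Lem-S} handles all the errors caused by the pressure, the viscosities and the factor $\rho^{-1}$.

\smallskip
$(ii)$ {\bf The Reynolds stress.} In the spirit of \cite{DS09}, we solve a linear system of conservation laws exactly. The stress is the difference between the true momentum flux and the flux in that system. We cancel only its integrals over short time intervals, an idea used for the Euler equations by Bru\`e--Colombo--Kumar \cite{BCK24}. The coefficients to be cancelled then do not depend on time. This removes all time derivatives of the stress, the cut-off functions in the amplitudes, and the decorrelation lemma.

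\smallskip
$(iii)$ {\bf The building blocks.} We use one plane wave at a time, as in Nash \cite{N54}, and an expansion in a linear basis replaces the geometric lemma. Sinusoidal shears with the corrected density in the amplitude also appear in \cite{HZ26}. We generate the waves by potentials, as in \cite{DS09}, and we absorb their self-interaction in a classical Airy stress tensor. Both operations are local and explicit, so the iteration step needs neither an inverse divergence of the errors nor a stationary phase lemma.

\head{Organization} The iteration step is stated in \S\ref{Sec-Iter}. The perturbations are constructed in \S\ref{Sec-Pert}, and the new stress is estimated in \S\ref{Sec-Rey}. The theorems are proved in \S\ref{Sec-Proof}. No result from the works cited above is used.

\head{Notations} We write $\|\cdot\|_s$ for the norm of $C^s_x=C^s(\T^d)$, $s\geq0$, and $C_x=C^0_x$. The subscript $t$ refers to $[0,T]$. The space $H^\beta_tC_x$ is normed by
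\[
\|f\|^2_{H^\beta_tC_x}=\|f\|^2_{L^2_tC_x}+\int_0^T\!\!\int_0^T\frac{\|f(t)-f(t')\|_0^2}{|t-t'|^{1+2\beta}}\,dt\,dt'.
\]
The constants in $\lesssim$ and $O(\cdot)$ may depend on $d,T,\alpha,\gamma,\mu,\nu,P,p,s,\wt\rho,\wt m$. They never depend on the large parameter $M$ below or on the stage of the iteration.

\section{Main iteration and mollification procedure}\label{Sec-Iter}

Fix $(\wt\rho,\wt m)$ as in Theorem \ref{Thm-Approx}, and let $c_*=\min\wt\rho$.

\head{The momentum flux} For a smooth vector field $u$ on $\T^d$, define the symmetric matrix fields
\[
\cE u=\nabla u+(\nabla u)^{\mathsf T}-(\dv u)\Id,\qquad
\cV u=-\frac1{\Gamma(1-\alpha)}\int_0^\infty\cE e^{\tau\Delta}u\;\tau^{-\alpha}\,d\tau.
\]
Note that $\dv\cE u=\Delta u$.

\begin{lemma}[Viscous stress]\label{Lem-V}
We have $\dv\cV u=(-\Delta)^\alpha u$, $\|\cV u\|_0\lesssim\|u\|_\gamma$ and $\|\cV u\|_1\lesssim\|u\|_2$.
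\end{lemma}

\begin{proof}
Let $G_\tau$ be the heat kernel on $\R^d$. From $\nabla e^{\tau\Delta}u(x)=\int_{\R^d}\nabla G_\tau(y)\,(u(x-y)-u(x))\,dy$ we get $\|\nabla e^{\tau\Delta}u\|_0\lesssim\tau^{(\gamma-1)/2}\|u\|_\gamma$. For $\tau\geq1$, the Fourier series gives $\|\nabla e^{\tau\Delta}u\|_0\lesssim e^{-\tau}\|u\|_0$. Since $\gamma\geq\alpha>2\alpha-1$, the integral converges and the first bound holds. The second follows because $\cV$ commutes with derivatives. Finally, the symbol of $\dv\cV$ is $\Gamma(1-\alpha)^{-1}\int_0^\infty|n|^2e^{-\tau|n|^2}\tau^{-\alpha}\,d\tau=|n|^{2\alpha}$.
\end{proof}

The momentum equation therefore reads $\p_tm+\dv S(\rho,m)=0$, with the symmetric flux
\[
S(\rho,m)=\rho^{-1}m\otimes m+P(\rho)\Id+\mu\cV(\rho^{-1}m)-(\mu+\nu)\dv(\rho^{-1}m)\Id.
\]

\begin{lemma}[Estimates of the flux]\label{Lem-S}
Let $\rho,\rho',m,v,w$ be smooth on $\T^d$, with $\rho,\rho'\geq c_*/2$, $\|\rho\|_2+\|\rho'\|_2\lesssim1$ and $\dv w=0$. Then
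\begin{align}
\|S(\rho,m)\|_1&\lesssim1+\|m\|_2^2,\label{S1}\\
\|S(\rho',m+v)-S(\rho,m)\|_0&\lesssim(1+\|m\|_1+\|v\|_1)^2\,(\|\rho'-\rho\|_1+\|v\|_1),\label{S2}\\
\|S(\rho,m+w)-S(\rho,m)-\rho^{-1}w\otimes w\|_0&\lesssim(1+\|m\|_0)\,\|w\|_\gamma.\label{S3}
\end{align}
\end{lemma}

\begin{proof}
The first two bounds follow from the product rule, Lemma \ref{Lem-V}, the boundedness of $P$ and $P'$ on compact subsets of $(0,\infty)$, and the estimate $\|(m+v)/\rho'-m/\rho\|_1\lesssim\|v\|_1+\|m\|_1\|\rho'-\rho\|_1$. Since $\dv w=0$, the matrix in \eqref{S3} equals
\[
\rho^{-1}(m\otimes w+w\otimes m)+\mu\cV(\rho^{-1}w)-(\mu+\nu)(w\cdot\nabla\rho^{-1})\Id,
\]
and Lemma \ref{Lem-V} applies again.
\end{proof}

\head{Main iteration} A \emph{relaxed solution} is a triple $(\rho,m,\Pi)$, with $\rho>0$ and $\Pi$ a symmetric matrix field, that solves the linear system
\begin{equation}\label{relaxed}
\p_t\rho+\dv m=0,\qquad\p_tm+\dv\Pi=0,\qquad(\rho,m)|_{t=0}=(\wt\rho,\wt m)|_{t=0}.
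\end{equation}
We require $\rho,m\in C^1_tC^N_x$ and $\Pi\in C_tC^N_x$ for every $N$. The \emph{Reynolds stress} of the triple is
\[
R=S(\rho,m)-\Pi\in C_tC^1_x,
\]
so that $\p_tm+\dv S(\rho,m)=\dv R$.

\begin{theorem}[Main iteration]\label{Thm-Iter}
There are an integer $K\geq2$, depending only on $\gamma$, and a constant $M_*$ with the following property. Let $M\geq M_*$ be an integer, and let $(\rho,m,\Pi)$ be a relaxed solution with stress $R$ such that
\begin{equation}\label{induct}
\|\rho-\wt\rho\|_{C^1_tC^4_x}\leq c_*/4,\qquad\|m\|_{C_tC^2_x}+\|\Pi\|_{C_tC^1_x}\leq M.
\end{equation}
Then there is a relaxed solution $(\rho',m',\Pi')$ with stress $R'$ such that
\begin{align}
\|m'\|_{C_tC^2_x}+\|\Pi'\|_{C_tC^1_x}&\leq M^K,\label{it-size}\\
\|\rho'-\rho\|_{C^1_tC^4_x}+\|m'-m\|_{L^1_tC^\gamma_x}+\|m'-m\|_{C_tH^{-1}_x}&\lesssim M^{-1},\label{it-small}\\
\|m'-m\|_{L^2_tC_x}&\lesssim\|R\|_{L^1_tC_x}^{1/2}+M^{-1},\label{it-L2}\\
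\|R'\|_{L^1_tC_x}&\lesssim M^{-1}.\label{it-R}
\end{align}
If $R=0$ on $[0,t_0]$, then the two triples coincide for $0\leq t\leq t_0-T/M$.
\end{theorem}

To prove this, let $L=\lceil30/(1-\gamma)\rceil$ and $K=3L+1$, and set
\begin{equation}\label{param}
\ell=M^{-3},\qquad h=TM^{-23},\qquad\lambda=M^L,\qquad\eta=\lambda^{-1-\gamma}.
\end{equation}
These are the mollification scale, the time step, the frequency of the waves and the duration of a pulse. We have $\lambda\geq M^{30}$, $\lambda^{-2}\leq\eta\leq\lambda^{-1}$, and
\begin{equation}\label{balance}
\lambda^\gamma\eta^{1/2}=\lambda^{-1}\eta^{-1/2}=\lambda^{-(1-\gamma)/2}\leq M^{-15}.
\end{equation}
The first quantity in \eqref{balance} will control the viscous error, and the second the time derivative of the waves.

\head{Mollification procedure} Let $R_\ell$ be the convolution of $R$ in $x$ with a standard nonnegative mollifier at scale $\ell$. By \eqref{S1} and \eqref{induct}, $\|R\|_{C_tC^1_x}\lesssim M^2$. Hence
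\begin{equation}\label{moll}
\|R-R_\ell\|_{C_tC_x}\lesssim M^{-1},\qquad\|R_\ell(t)\|_N\lesssim\ell^{-N}\|R(t)\|_0\quad(0\leq N\leq6).
\end{equation}

\section{Constructions of momentum and density perturbations}\label{Sec-Pert}

\subsection{Spatial building blocks}
Let $\Lambda$ consist of the vectors $e_i$ and $e_i+e_{i'}$, $i<i'$. The matrices $k\otimes k$, $k\in\Lambda$, form a basis of the symmetric $d\times d$ matrices. For each $k\in\Lambda$, choose $\xi_k\in\Z^d\setminus\{0\}$ orthogonal to $k$, which is possible because $d\geq2$. Put $\zeta_k=\xi_k/|\xi_k|^2$ and
\[
D_k=k\,(\zeta_k\cdot\nabla)-\zeta_k\,(k\cdot\nabla).
\]
This operator maps scalar functions to divergence-free vector fields. For a smooth function $f$ on $\T^d$, let
\[
\Phi=-\lambda^{-2}f\cos(\lambda\xi_k\cdot x),\qquad\Psi=-(2\lambda)^{-2}f\cos(2\lambda\xi_k\cdot x),
\]
and define three linear operators by
\[
\cW_kf=(\zeta_k\cdot\nabla)D_k\Phi,\qquad\cA_kf=\zeta_k\otimes D_k\Phi+D_k\Phi\otimes\zeta_k,\qquad\cB_kf=(D_k\otimes D_k)\Psi.
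\]
The last one is the Airy tensor, with entries $(D_k)_i(D_k)_{i'}\Psi$. We write $[f]=\max_{0\leq N\leq4}\ell^N\|f\|_N$.

\begin{lemma}[Plane waves]\label{Lem-wave}
The matrices $\cA_kf$ and $\cB_kf$ are symmetric, and
\begin{equation}\label{wave-id}
\dv\cA_kf=\cW_kf,\qquad\dv\cW_kf=0,\qquad\dv\cB_kf=0.
\end{equation}
Moreover, for $\theta\in\{0,\gamma,1,2\}$,
\begin{gather}
\|\cW_kf\|_\theta+\lambda\|\cA_kf\|_\theta+\|\cB_kf\|_\theta\lesssim\lambda^\theta[f],\label{wave-size}\\
\|\cW_kf-f\cos(\lambda\xi_k\cdot x)\,k\|_0+\|\cB_kf-f\cos(2\lambda\xi_k\cdot x)\,k\otimes k\|_0\lesssim(\lambda\ell)^{-1}[f].\label{wave-main}
\end{gather}
\end{lemma}

\begin{proof}
The symmetry and \eqref{wave-id} hold because $\dv D_k=0$ and operators with constant coefficients commute. Each derivative costs a factor $\lambda$ on the cosine and a factor $\ell^{-1}\leq\lambda$ on $f$. This gives \eqref{wave-size} for integer $\theta$, and the case $\theta=\gamma$ follows by interpolation. For any function $F$ of one variable,
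\[
(\zeta_k\cdot\nabla)F(\xi_k\cdot x)=F'(\xi_k\cdot x),\qquad D_kF(\xi_k\cdot x)=F'(\xi_k\cdot x)\,k.
\]
Hence the terms subtracted in \eqref{wave-main} are exactly those in which both derivatives fall on the cosine. Every other term is $O((\lambda\ell)^{-1}[f])$.
\end{proof}

\subsection{Temporal building blocks}
Divide $[0,T]$ into the intervals $I_j=[(j-1)h,jh]$, $1\leq j\leq M^{23}$. For large $M$ we have $|\Lambda|\eta\leq h$, so each $I_j$ contains disjoint intervals $(t_{jk},t_{jk}+\eta)$, $k\in\Lambda$. Fix $g\in C_c^\infty(0,1)$ with $\int g^2=1$, and set
\[
g_{jk}(t)=\eta^{-1/2}g\big((t-t_{jk})/\eta\big).
\]
These pulses have pairwise disjoint supports, and
\begin{equation}\label{pulse}
\int_{I_j}g_{jk}^2\,dt=1,\quad\|g_{jk}\|_{L^1_t}\lesssim\eta^{1/2},\quad\|g_{jk}'\|_{L^1_t}\lesssim\eta^{-1/2},\quad|g_{jk}|\lesssim\lambda,\quad|g_{jk}'|\lesssim\lambda^3.
\end{equation}

\subsection{Momentum and density perturbations}
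We first concentrate the stress on the pulses, and then cancel it by waves.

\head{Integrated stress} Expand $R_\ell=\sum_{k\in\Lambda}\sigma_k\,k\otimes k$. There is a constant $C_0=C_0(d)$ such that $\|\sigma_k(t)\|_0\leq C_0\|R(t)\|_0$. Define
\[
r_j=C_0\int_{I_j}\|R(t)\|_0\,dt,\qquad b_{jk}(x)=2r_j-\int_{I_j}\sigma_k(t,x)\,dt.
\]
By \eqref{moll},
\begin{equation}\label{b}
r_j\leq b_{jk}\leq3r_j,\qquad\|b_{jk}\|_N\lesssim r_j\ell^{-N}\quad(0\leq N\leq6).
\end{equation}
Since $\|R(t)\|_0\lesssim M^2$ and there are $M^{23}$ intervals,
\begin{equation}\label{r}
r_j\lesssim M^{-21},\qquad\sum_jr_j^{1/2}\lesssim M^{13},\qquad\sum_jr_j=C_0\|R\|_{L^1_tC_x}\lesssim M^2.
\end{equation}

\head{Temporal corrector and density perturbation} Set
\[
Q=R_\ell+\sum_{j,k}g_{jk}^2\,b_{jk}\,k\otimes k,\qquad v(t)=-\int_0^t\dv Q\,dt',\qquad z(t)=-\int_0^t\dv v\,dt'.
\]
The key point is that
\[
\int_{I_j}Q\,dt=2r_j\sum_{k\in\Lambda}k\otimes k
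\]
does not depend on $x$. Hence $v$ vanishes at the endpoints of every $I_j$. For $t\in I_j$, the bounds \eqref{moll}, \eqref{b} and \eqref{r} then give $\|v(t)\|_5\lesssim\int_{I_j}\|Q\|_6\,dt'\lesssim r_j\ell^{-6}\lesssim M^{-3}$. Therefore
\begin{equation}\label{vz}
\|v\|_{C_tC^5_x}+\|z\|_{C^1_tC^4_x}\lesssim M^{-3}.
\end{equation}
Let $\rho'=\rho+z$. For large $M$, we have $\rho'\geq c_*/2$ and $\|\rho'\|_{C^1_tC^4_x}\lesssim1$.

\head{Principal perturbation} Define the amplitudes $a_{jk}=(2\rho'b_{jk})^{1/2}$. If $r_j=0$, then $a_{jk}=b_{jk}=0$. Otherwise $a_{jk}=r_j^{1/2}(2\rho')^{1/2}(b_{jk}/r_j)^{1/2}$, where $b_{jk}/r_j$ takes values in $[1,3]$. In both cases $a_{jk}$ is smooth in $x$, and \eqref{b} and the chain rule give, at every time,
\begin{equation}\label{a}
[a_{jk}]+[\p_ta_{jk}]\lesssim r_j^{1/2},\qquad[b_{jk}]\lesssim r_j.
\end{equation}
Set
\[
w=\sum_{j,k}g_{jk}\,\cW_ka_{jk},\qquad A=\sum_{j,k}g_{jk}\,\cA_ka_{jk},\qquad B=\sum_{j,k}g_{jk}^2\,\cB_kb_{jk}.
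\]
The new triple is
\begin{equation}\label{new}
\rho'=\rho+z,\qquad m'=m+v+w,\qquad\Pi'=\Pi+Q+B-\p_tA.
\end{equation}
By construction and \eqref{wave-id},
\[
\p_tz+\dv v=0,\qquad\p_tv+\dv Q=0,\qquad w=\dv A,\qquad\dv w=0,\qquad\dv B=0.
\]
Moreover $z,v,w$ and $A$ vanish at $t=0$. Thus \eqref{new} is a relaxed solution.

\subsection{Verification of inductive estimates for the perturbations}
We have $\p_tA=\sum_{j,k}\big(g_{jk}'\,\cA_ka_{jk}+g_{jk}\,\cA_k\p_ta_{jk}\big)$. Combining \eqref{wave-size}, \eqref{pulse} and \eqref{a}, and then using \eqref{balance} and \eqref{r}, we get
\begin{equation}\label{wA}
\|w\|_{L^1_tC^\gamma_x}+\|\p_tA\|_{L^1_tC_x}\lesssim\big(\lambda^\gamma\eta^{1/2}+\lambda^{-1}\eta^{-1/2}\big)\sum_jr_j^{1/2}\lesssim M^{-2}.
\end{equation}
Since $w=\dv A$ and $A(0)=0$, this also gives $\|w\|_{C_tH^{-1}_x}\lesssim\|A\|_{C_tC_x}\lesssim M^{-2}$. Together with \eqref{vz}, we obtain \eqref{it-small}.

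The pulses have disjoint supports and unit $L^2$ norms, so
\[
\|w\|_{L^2_tC_x}^2\lesssim\sum_jr_j\lesssim\|R\|_{L^1_tC_x}.
\]
This and \eqref{vz} prove \eqref{it-L2}.

At most one pulse is active at any time, and $r_j\lesssim1$. Hence \eqref{wave-size}, \eqref{pulse} and \eqref{a} give
\[
\|w\|_{C_tC^2_x}+\|\p_tA\|_{C_tC^1_x}+\|B\|_{C_tC^1_x}\lesssim\lambda^3,\qquad\|Q\|_{C_tC^1_x}\lesssim M^2+\lambda^2\ell^{-1}\lesssim\lambda^3.
\]
With \eqref{induct} and \eqref{vz}, the left side of \eqref{it-size} is $O(M^{3L})$. It is therefore at most $M^K$ for large $M$.

\section{Reynolds stress}\label{Sec-Rey}

\subsection{Decomposition of Reynolds stress}
By \eqref{new} and $\Pi=S(\rho,m)-R$, the new stress is
\[
R'=S(\rho',m')-S(\rho,m)+R-Q-B+\p_tA=R_{lin}+R_{osc}+R_{cor}+(R-R_\ell),
\]
where
\begin{align*}
R_{lin}&=S(\rho',m+v+w)-S(\rho',m+v)-w\otimes w/\rho'+\p_tA,\\
R_{osc}&=w\otimes w/\rho'-(Q-R_\ell)-B,\\
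R_{cor}&=S(\rho',m+v)-S(\rho,m).
\end{align*}

\subsection{Verification of $L^1_tC_x$-decay of Reynolds stress}
The term $R-R_\ell$ is $O(M^{-1})$ by \eqref{moll}. Three terms remain.

\head{(i) Linear error} Apply \eqref{S3} at $(\rho',m+v)$, noting that $\|m+v\|_0\lesssim M$. By \eqref{wA},
\[
\|R_{lin}\|_{L^1_tC_x}\lesssim M\|w\|_{L^1_tC^\gamma_x}+\|\p_tA\|_{L^1_tC_x}\lesssim M^{-1}.
\]

\head{(ii) Oscillation error} Since the pulses have disjoint supports,
\[
R_{osc}=\sum_{j,k}g_{jk}^2\Big(\frac{\cW_ka_{jk}\otimes\cW_ka_{jk}}{\rho'}-b_{jk}\,k\otimes k-\cB_kb_{jk}\Big).
\]
By \eqref{wave-main}, \eqref{a} and $a_{jk}^2=2\rho'b_{jk}$, the bracket equals
\[
b_{jk}\big(2\cos^2(\lambda\xi_k\cdot x)-1-\cos(2\lambda\xi_k\cdot x)\big)\,k\otimes k+O\big((\lambda\ell)^{-1}r_j\big).
\]
The first term vanishes identically. Thus \eqref{pulse} and \eqref{r} give
\[
\|R_{osc}\|_{L^1_tC_x}\lesssim(\lambda\ell)^{-1}\sum_jr_j\lesssim M^{-25}.
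\]

\head{(iii) Corrector error} By \eqref{S2}, \eqref{induct} and \eqref{vz},
\[
\|R_{cor}\|_{C_tC_x}\lesssim M^2M^{-3}=M^{-1}.
\]

Adding these bounds proves \eqref{it-R}.

\section{Proof of main results}\label{Sec-Proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm-Iter}]
The estimates were proved in \S\ref{Sec-Pert} and \S\ref{Sec-Rey}. Suppose now that $R=0$ on $[0,t_0]$. On every $I_j\subseteq[0,t_0]$ we have $R_\ell=0$ and $r_j=0$, so $Q,w,A$ and $B$ vanish there. These intervals cover the times $0\leq t\leq t_0-h$, on which $v$ and $z$ then vanish too. Since $h\leq T/M$, the last assertion follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm-Approx}]
By \eqref{hyp}, the spatial mean $\bar\rho$ of $\wt\rho$ is constant in time, and $\p_t\wt m$ has zero mean. Hence
\[
(\rho_1,m_1,\Pi_1)=\big(\wt\rho,\ \wt m,\ P(\bar\rho)\Id-\cE\Delta^{-1}\p_t\wt m\big)
\]
is a relaxed solution. It satisfies \eqref{induct} for every large integer $M$. Set $M_q=M^{K^{q-1}}$, so that $\sum_{q\geq1}M_q^{-1}\leq2/M$.

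Apply Theorem \ref{Thm-Iter} with parameter $M_q$ to pass from $(\rho_q,m_q,\Pi_q)$ to $(\rho_{q+1},m_{q+1},\Pi_{q+1})$. The second hypothesis in \eqref{induct} is preserved by \eqref{it-size}. The first is preserved for large $M$, because \eqref{it-small} gives $\|\rho_q-\wt\rho\|_{C^1_tC^4_x}\lesssim M^{-1}$ uniformly in $q$.

The stress $R_1$ does not depend on $M$. So \eqref{it-L2} and \eqref{it-R} yield
\begin{equation}\label{L2}
\|m_2-m_1\|_{L^2_tC_x}\lesssim1,\qquad\|m_{q+1}-m_q\|_{L^2_tC_x}\lesssim M_{q-1}^{-1/2}\quad(q\geq2).
\end{equation}
By \eqref{it-small} and \eqref{L2}, $\rho_q\to\rho$ in $C^1_tC^4_x$ and $m_q\to m$ in $L^2_tC_x\cap L^1_tC^\gamma_x\cap C_tH^{-1}_x$. The limits satisfy $\rho\geq c_*/2$ and
\begin{equation}\label{limit}
\|\rho-\wt\rho\|_{C^1_tC^4_x}+\|m-\wt m\|_{L^1_tC^\gamma_x}+\|m-\wt m\|_{C_tH^{-1}_x}\lesssim M^{-1},\qquad\|m-\wt m\|_{L^2_tC_x}\lesssim1.
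\end{equation}

\smallskip
$(i)$. Each $(\rho_q,m_q)$ satisfies the identities of Definition \ref{Def-Weak} with datum $(\wt\rho(0),\wt m(0))$, except for an error $\iint R_q:\nabla\psi$ in the second one. This error tends to zero by \eqref{it-R}. All other terms converge, because $\rho_q^{\pm1}$ and $P(\rho_q)$ converge uniformly and $m_q$ converges in $L^2_{t,x}$.

\smallskip
$(ii)$. Let $\theta=2/p-1\in(0,1]$, so that $s\leq\gamma\theta$ and $1/p=(1-\theta)/2+\theta$. The inequality $\|f\|_s\lesssim\|f\|_0^{1-\theta}\|f\|_\gamma^\theta$ and H\"older's inequality in time give
\begin{equation}\label{interp}
\|f\|_{L^p_tC^s_x}\lesssim\|f\|_{L^2_tC_x}^{1-\theta}\|f\|_{L^1_tC^\gamma_x}^\theta.
\end{equation}
Hence $m\in L^p_tC^s_x$ for all pairs in \eqref{ps} at once.

For the regularity in time we use
\[
\|f\|_{H^\beta_tC_x}\lesssim\|f\|_{L^2_tC_x}^{1-\beta}\|f\|_{C^1_tC_x}^\beta,
\]
which follows by splitting the double integral at $|t-t'|=\|f\|_{L^2_tC_x}/\|f\|_{C^1_tC_x}$. Since $\p_tm_q=-\dv\Pi_q$, we have $\|m_{q+1}-m_q\|_{C^1_tC_x}\lesssim M_{q+1}=M_{q-1}^{K^2}$ for $q\geq2$. With $\beta=1/(8K^2)$, estimate \eqref{L2} gives
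\[
\|m_{q+1}-m_q\|_{H^\beta_tC_x}\lesssim M_{q-1}^{K^2\beta-(1-\beta)/2}\leq M_{q-1}^{-1/4}\qquad(q\geq2).
\]
This is summable, and $m_2\in C^1_tC_x$. Therefore $m\in H^\beta_tC_x$.

\smallskip
$(iii)$. The pairs $(\rho_q,m_q)$ and $(\wt\rho,\wt m)$ solve the continuity equation with the same initial density. Their masses are therefore equal, and we let $q\to\infty$.

\smallskip
$(iv)$. By \eqref{limit} and \eqref{interp}, the sum in (iv) is $O(M^{-\theta})$. It is at most $\ve_*$ for large $M$.

\smallskip
$(v)$. On $[0,\wt T]$ we have $(\wt\rho,\wt m)=(\bar\rho,0)$, and so $R_1=0$. By the last assertion of Theorem \ref{Thm-Iter} and induction, $(\rho_q,m_q,R_q)=(\bar\rho,0,0)$ for $0\leq t\leq\wt T-T\sum_{q'<q}M_{q'}^{-1}$. It suffices to take $M\geq2T/\ve_*$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm-Nonuniq}]
Let $\bar m$ be the mean of $m_0$, and choose $\kappa>0$ with $\kappa\|\dv m_0\|_0<\min\rho_0$. For integers $n\geq1$, set
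\[
\wt\rho=\rho_0-\kappa(1-e^{-t/\kappa})\dv m_0,\qquad\wt m^{(n)}=\bar m+e^{-t/\kappa}(m_0-\bar m)+nt\sin(x_2)\,e_1.
\]
Each pair $(\wt\rho,\wt m^{(n)})$ has positive density, satisfies \eqref{hyp}, and equals $(\rho_0,m_0)$ at $t=0$. Theorem \ref{Thm-Approx} with $\ve_*=T^2/8$ gives weak solutions $(\rho^{(n)},m^{(n)})$ with this initial datum. They have the stated regularity by (ii) and \eqref{interp}. For $n\neq n'$,
\[
\|m^{(n)}-m^{(n')}\|_{L^1_tC_x}\geq|n-n'|\frac{T^2}2-2\ve_*\geq\frac{T^2}4,
\]
so these solutions are pairwise distinct.
\end{proof}

\end{document}
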